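\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\head}[1]{\medskip\textbf{#1}\hspace{0.5em}}
\newcommand{\proof}{\textbf{\emph{Proof.}}\hspace{0.5em}}
\newcommand{\eproof}{\ $\blacksquare$}
\newcommand{\Hb}{\widehat{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{A Leray theorem with norms and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\head{Leray theorems.}
Let $\U$ be an open covering of a path-connected space $X$, and let $N$ be its nerve. Each simplex $\sigma$ of $N$ corresponds to an intersection $|\sigma|$ of elements of $\U$. We always assume that these intersections are path-connected, and we write $\Gamma_\sigma$ for the image of $\pi_1(|\sigma|)$ in $\pi_1(X)$. Coefficients are real unless indicated otherwise. A group is \emph{boundedly acyclic} if its bounded cohomology $\Hb^q$ vanishes for all $q\geqslant1$.

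Ivanov \cite[Theorem 4.3]{I2} proved that if all $\Gamma_\sigma$ are boundedly acyclic, then the comparison map $\Hb^*(X)\to H^*(X)$ factors through the Leray homomorphism
\[
l_\U\colon H^*(N)\longrightarrow H^*(X).
\]
The case of amenable groups goes back to Gromov's Vanishing theorem \cite{G}; see also \cite{I1,FM,LS}. Raptis \cite{R} extended the theorem to homotopy colimits. He also showed that in degree $n$ it suffices to have $\Hb^q(\Gamma_\sigma)=0$ for all $\sigma$ and $1\leqslant q\leqslant n$. Li, L\"oh and Moraschini \cite{LLM} proved relative versions under uniformity assumptions.

\head{Norms.}
Theorem 2.1 weakens the hypothesis of Ivanov's theorem and strengthens its conclusion. In degree $n$, a $p$-simplex is subject to a single condition, in degree $n-p$, and to none if $p\geqslant n-1$. The condition is the vanishing of a restriction map, so no cohomology group has to vanish. The conclusion provides a cocycle of $N$ with an explicit bound on each simplex, and hence a bound for the $l_1$-norm of every homology class of $X$.

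One would like this cocycle to be bounded. Let $\Hb^*(N)$ be the cohomology of the complex of bounded \emph{simplicial} cochains. We say that the \emph{bounded Leray theorem} holds for $\U$ in degree $n$ if the comparison map factors through
\[
\Hb^n(N)\longrightarrow H^n(N)\longrightarrow H^n(X).
\]
Most of this paper is devoted to finding the classes of groups for which this is true.

\head{The converse.}
The \emph{vanishing modulus} $\kappa_q(H)\in[0,\infty]$ of a group $H$ is the least $\kappa$ such that every $q$-cocycle of norm $1$ has a primitive of norm at most $\kappa$ \cite{FLM}. It is finite exactly when $\Hb^q(H)=0$. Let $\mathcal G$ be a class of groups containing the trivial group, and call $\U$ a \emph{$\mathcal G$-covering} if every $\Gamma_\sigma$ is isomorphic to a group in $\mathcal G$. Corollary 4.2 says the following.

\begin{quote}\emph{The bounded Leray theorem holds for all $\mathcal G$-coverings in all degrees $\leqslant n$ if and only if $\kappa_2,\dots,\kappa_n$ are bounded on $\mathcal G$.}\end{quote}

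Uniform bounds of this kind are assumed in \cite{FLM,LLM,MN}, and in the recent work of Capovilla, Casali and Moraschini \cite{CCM} on boundedly acyclic covers. Here they turn out to be necessary.

\head{Uniformity is not automatic.}
It remains to decide whether Ivanov's hypothesis alone implies the bounded Leray theorem. It does in degrees $\leqslant2$, and it does not in any degree $\geqslant3$ (Corollary 6.4). The reason is Theorem 6.3.

\begin{quote}\emph{For every $n\geqslant3$, the modulus $\kappa_n$ is unbounded on the class of countable boundedly acyclic groups.}\end{quote}

Fournier-Facio, L\"oh and Moraschini \cite[Section 4]{FLM} considered whether directed unions preserve bounded acyclicity. They proved that they do when the moduli are uniformly bounded, and that no such assumption is needed in degree $2$. Our examples show that the answer in general is negative (Corollary 6.5).

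We do not claim that the examples are finitely generated. The spaces in Corollary 6.4 are infinite complexes, and we do not decide whether there is a universal norm estimate for closed manifolds.

\head{Methods.}
Theorem 2.1 comes from following constants through the double complex used in \cite{I2}. The converse rests on a random extension of cocycles along a tree of sets (Section 3). The groups of Section 5 are variants of the kaleidoscopic groups of Duchesne, Monod and Wesolek \cite{DMW}, who related their second cohomology to generous transitivity of the local action. We compute their bounded cohomology with the aligned chains of Bucher and Monod \cite{BM}. Section 6 constructs the local actions that make the moduli large.

\section{A Leray theorem with norms}

\head{Cochains and prisms.}
A $q$-cochain on a set $\Omega$ is a function on $\Omega^{q+1}$, with the usual coboundary $d$ and the supremum norm. Chains are finite and carry the $l_1$-norm. The cochains \emph{of a group} $G$ are the invariant cochains on the set $G$, and its chains are the coinvariants $C_q(G)_G$. Any two maps of sets $f,g$ are chain homotopic by the \emph{prism operator}
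\[
(x_0,\dots,x_q)\longmapsto\sum\nolimits_i(-1)^i(fx_0,\dots,fx_i,gx_i,\dots,gx_q).
\]
It has norm at most $q+1$ and is equivariant if $f$ and $g$ are.

For groups $H\subset\Lambda$, let $\kappa_q(H,\Lambda)$ be the least $\kappa$ such that the restriction to $H$ of every bounded $q$-cocycle $\zeta$ of $\Lambda$ has a primitive of norm at most $\kappa\|\zeta\|$. It is $\infty$ if there is no such $\kappa$. By the open mapping theorem, it is finite exactly when $\Hb^q(\Lambda)\to\Hb^q(H)$ is zero. Clearly $\kappa_q(H,\Lambda)\leqslant\kappa_q(H,H)=\kappa_q(H)$.

Bounded homomorphisms to $\R$ vanish, so $\kappa_1=0$. In inhomogeneous notation $d\beta(g,g)=2\beta(g)-\beta(g^2)$, so $\|\beta\|\leqslant\|d\beta\|$ for every bounded $1$-cochain $\beta$. Hence
\begin{equation}\label{two}
\kappa_2\leqslant1\quad\text{whenever }\kappa_2\text{ is finite.}
\end{equation}

\head{Weights.}
Fix $n\geqslant1$. For a $p$-simplex $\sigma$ of $N$ with $p<n$, choose a base point in $|\sigma|$ and put
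\[
\Gamma_{\partial\sigma}=\bigcap\nolimits_{i=0}^p\Gamma_{\partial_i\sigma},
\qquad
\kappa(\sigma)=\kappa_{n-p}(\Gamma_\sigma,\Gamma_{\partial\sigma}),
\]
where $\Gamma_\varnothing=\pi_1(X)$. For an $n$-simplex $\sigma$, put
\[
w(\sigma)=\sum_{\sigma_0\subset\dots\subset\sigma_{n-1}\subset\sigma}\ \prod_{p=0}^{n-1}\bigl(\kappa(\sigma_p)+n-p\bigr).
\]
The sum runs over the $(n+1)!$ flags with $\dim\sigma_p=p$.

\head{2.1. Theorem.}
\emph{Suppose that the restriction $\Hb^{n-p}(\Gamma_{\partial\sigma})\to\Hb^{n-p}(\Gamma_\sigma)$ is zero for every $p$-simplex $\sigma$ with $p\leqslant n-2$. Then the image in $H^n(X)$ of every $\varphi\in\Hb^n(X)$ equals $l_\U[c]$ for a cocycle $c$ of $N$ with}
\[
|c(\sigma)|\leqslant w(\sigma)\,\|\varphi\|\quad\text{\emph{for every $n$-simplex }}\sigma .
\]
\emph{In particular, the comparison map in degree $n$ factors through $l_\U$.}

\proof
Let $\Pi$ be the fundamental groupoid of $X$, and let $\Pi_\sigma\subset\Pi$ be the image of that of $|\sigma|$. A $q$-cochain of a groupoid is a function on strings of $q$ composable morphisms. The groupoid $\Pi_\sigma$ is connected, so it has a retraction $r$ onto $\Gamma_\sigma$ which is naturally isomorphic to the identity. By the prism operator, a bounded $q$-cocycle $\zeta$ of $\Pi_\sigma$ differs from $r^*\zeta$ by the coboundary of a cochain of norm at most $q\|\zeta\|$.

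The canonical map $\Hb^n(\pi_1X)\to\Hb^n(X)$ is an isometric isomorphism \cite{G,I1}. So for any $\epsilon>0$ we can represent $\varphi$ by a cocycle $\beta_\varnothing$ of $\Pi_\varnothing=\Pi$ of norm at most $\|\varphi\|+\epsilon$. By induction on $p=\dim\sigma$, define
\[
\zeta_\sigma=\sum\nolimits_{i=0}^p(-1)^i\beta_{\partial_i\sigma}
\qquad\text{on}\quad\bigcap\nolimits_i\Pi_{\partial_i\sigma},
\]
and, if $p<n$, choose a cochain $\beta_\sigma$ of $\Pi_\sigma$ with
\[
d\beta_\sigma=\zeta_\sigma|_{\Pi_\sigma},
\qquad
\|\beta_\sigma\|\leqslant(\kappa(\sigma)+n-p)\,\|\zeta_\sigma\|.
\]
To see that this is possible, note that $\zeta_\sigma$ is a bounded $(n-p)$-cocycle. For $p=0$ this is clear, and for $p>0$ we have $d\zeta_\sigma=\sum(-1)^i\zeta_{\partial_i\sigma}=0$. Its domain contains the group $\Gamma_{\partial\sigma}$. Hence its restriction to $\Gamma_\sigma$ has a primitive of norm at most $\kappa(\sigma)\|\zeta_\sigma\|$, and the first paragraph provides $\beta_\sigma$.

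For $p=n$, the $0$-cocycle $\zeta_\sigma$ has a constant value $c(\sigma)$ on $|\sigma|$. These values form a cocycle of $N$, and $|c(\sigma)|\leqslant w(\sigma)(\|\varphi\|+\epsilon)$.

Now pull everything back to singular cochains. We obtain elements $\zeta^p,\beta^p$ of the double complex $\prod_{\dim\sigma=p}C^q(|\sigma|)$, whose differentials are $d$ and the \v Cech differential $\delta$. Since $d\beta^p=\zeta^p$ and $\delta\beta^p=\zeta^{p+1}$, the total cocycles $\zeta^0$ and $\pm\zeta^n$ are cohomologous. They are the images of $\beta_\varnothing$ and $\pm c$ under the two augmentations. By the definition of $l_\U$ \cite[Section 2]{I2}, the image of $\varphi$ is therefore $l_\U[\pm c]$. Change the sign of $c$ if necessary.

Finally, let $\epsilon\to0$ and take a pointwise cluster point of the cocycles $c$. This does not change $l_\U[c]$, because $l_\U$ is dual to a homomorphism $l_*\colon H_n(X)\to H_n(N)$.\eproof

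\head{2.2. Corollary.}
\emph{Under the same hypothesis, if $\alpha\in H_n(X)$ and the cycle $\sum a_\sigma\sigma$ represents $l_*\alpha$, then $\|\alpha\|_1\leqslant\sum|a_\sigma|\,w(\sigma)$. If all $\kappa(\sigma)$ are at most $\kappa<\infty$, then the bounded Leray theorem holds in degree $n$, with $\|c\|\leqslant(n+1)!\,(\kappa+n)^n\|\varphi\|$.}

\proof
By duality \cite{G}, $\|\alpha\|_1$ is the supremum of $\varphi(\alpha)$ over $\|\varphi\|\leqslant1$, and $\varphi(\alpha)=\sum a_\sigma c(\sigma)$. The second statement follows from the formula for $w$.\eproof

\section{Extending cocycles and filling cycles}

\head{Trees of sets.}
Fix $n\geqslant2$. A \emph{tree of sets} consists of a simplicial tree $T$ and a covering of a set $\Omega$ by subsets $\Omega_v$ indexed by the vertices of $T$, subject to two conditions. For each $x\in\Omega$, the vertices $v$ with $x\in\Omega_v$ form a subtree. For each edge $e=vw$, the set $F_e=\Omega_v\cap\Omega_w$ has between $1$ and $n$ elements.

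\head{3.1. Lemma.}
\emph{Let $\varphi_v$ be alternating $n$-cocycles of norm at most $1$ on the sets $\Omega_v$. They have a common extension to an alternating $n$-cocycle $\Phi$ on $\Omega$ with $\|\Phi\|\leqslant2n^2+n$, invariant under all automorphisms of these data.}

\proof
For the oriented edges $e$ of $T$, choose independent, uniformly distributed points $m_e\in F_e$. Move points along $e$ by the following rule: a point of $F_e$ stays where it is, and any other point goes to $m_e$. For $x\in\Omega_u$, let $p_v(x)\in\Omega_v$ be the result of moving $x$ along the path from $u$ to $v$. It does not depend on the choice of $u$. Put
\[
\Phi(x_0,\dots,x_n)=\sum\nolimits_v\mathbf E\,\varphi_v(p_vx_0,\dots,p_vx_n),
\]
where $\mathbf E$ denotes expectation.

Choose vertices $v_i$ with $x_i\in\Omega_{v_i}$, and let $T'$ be the subtree they span. If $v\notin T'$, then all $n+1$ points $p_vx_i$ lie in a single $F_e$. Two of them coincide, and the term at $v$ vanishes. Thus the sum is finite, $\Phi$ is an invariant alternating cocycle, and $\Phi$ extends every $\varphi_v$.

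The $v_i$ and the branch vertices of $T'$ number at most $2n$. The other vertices of $T'$ are interior to at most $2n-1$ paths. It suffices to show that each path contributes at most $n$.

As $n+1\geqslant3$, one side of the path contains $v_i$ for at least two indices $i$. Call these the left indices, and orient the path away from that side. Let $v$ be an interior vertex and $e$ the next edge. Call $v$ \emph{active} if the points $p_vx_i$ with left indices are distinct and do not all lie in $F_e$. The remaining points $p_vx_i$ do lie in $F_e$. Hence $\varphi_v(p_vx_0,\dots,p_vx_n)=0$ unless $v$ is active.

The points $p_vx_i$ are independent of $m_e$. If $v$ is active, then with conditional probability at least $1/n$ two left points merge while crossing $e$. Indeed, either two of them lie outside $F_e$ and both go to $m_e$, or exactly one does, and then it suffices that $m_e$ be one of the others. After a merger no later vertex of the path is active. So the mergers at different vertices are disjoint events, and the probabilities of being active have sum at most $n$.\eproof

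\head{Binate groups.}
A group $L$ is \emph{binate} if for every finitely generated $H\subset L$ there are a homomorphism $\psi\colon H\to L$ and an element $t\in L$ such that $h=t\psi(h)^{-1}t^{-1}\psi(h)$ for all $h\in H$. Every group embeds in a binate group, and binate groups are acyclic \cite{B,V}. They are also boundedly acyclic \cite{FLM}.

\head{3.2. Lemma.}
\emph{Let $\varphi_i$ be alternating $n$-cocycles of norm at most $1$ of groups $H_i$, $i\in\mathbf N$. There are a group $G$ containing all $H_i$ and a bounded $n$-cocycle $\Phi$ of $G$ extending all $\varphi_i$, with the following property. If $\beta$ is an $(n-1)$-cochain of $G$ and $d\beta$ is bounded, then there is $M<\infty$ such that}
\[
|\beta(z)|\leqslant M\|z\|\quad\text{\emph{for every $i$ and every $(n-1)$-cycle $z$ of $H_i$.}}
\]

\proof
We construct groups $G_0\subset\dots\subset G_n$, transitive $G_j$-sets $\Omega_0\subset\dots\subset\Omega_n$, and invariant bounded alternating cocycles $\Phi_j$ on $\Omega_j$, each extending the previous one.

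Let $G_0=\Omega_0$ be the free product of the $H_i$, and let $x=1\in\Omega_0$. The singletons and the cosets $gH_i$ form a tree of sets. Lemma 3.1 gives a cocycle $\Phi_0$ extending the $\varphi_i$.

Given $G_j$ and $\Omega_j$, choose representatives $F$ of the orbits of subsets of $\Omega_j$ with $1\leqslant|F|\leqslant n$, including $\{x\}$. Let $R_F$ be the pointwise stabilizer of $F$. For $|F|\geqslant2$ put $L_F=R_F\times\operatorname{Sym}(F)$, and let $L_{\{x\}}$ be a binate group containing $R_{\{x\}}$. Each $L_F$ acts on $F$, with $R_F$ acting trivially. Obtain $G_{j+1}$ by amalgamating every $L_F$ with $G_j$ along $R_F$. Obtain $\Omega_{j+1}$ from the disjoint union of $G_{j+1}\times_{G_j}\Omega_j$ and the sets $G_{j+1}\times_{L_F}F$ by identifying the two classes of $(g,y)$ for every $g\in G_{j+1}$ and $y\in F$.

This glues copies of $\Omega_j$ and of the sets $F$ by injections along the edges of the Bass--Serre tree. The result is a tree of sets. Equip it with the translates of $\Phi_j$ and with zero cocycles on the copies of the sets $F$. Lemma 3.1 gives $\Phi_{j+1}$. At the end put $G=G_n$ and $\Phi(g_0,\dots,g_n)=\Phi_n(g_0x,\dots,g_nx)$.

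Let $z$ be an $(n-1)$-cycle of $G_0$. Call a chain \emph{small} if its norm is at most $\|z\|$ times a constant depending only on $n$. Let $O_p(\Omega_j)$ be the space of oriented $p$-chains of the full simplex on $\Omega_j$, and consider the double complexes
\[
\mathcal E^j_{p,q}=\bigl(O_p(\Omega_j)\otimes C_q(G_j)\bigr)_{G_j}.
\]
The augmentation of $O_\bullet$ gives a chain map $\varepsilon$ of norm $1$ from the total complex to $C_\bullet(G_j)_{G_j}$. The Alexander--Whitney map $(g_0,\dots,g_k)\mapsto\sum_p[g_0,\dots,g_p]\otimes(g_p,\dots,g_k)$ lifts $z$ to a small total cycle in $\mathcal E^0$.

Suppose that $y$ is a small total cycle in $\mathcal E^j$ whose components vanish in first degrees greater than $p$, where $1\leqslant p\leqslant n-1$. Its component $y_p$ is a cycle for the second differential. The setwise stabilizer of $F$ is a finite extension of $R_F$. Averaging with signs over the finite quotient, we can write
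\[
y_p=\sum_{|F|=p+1}[F]\otimes u_F,\qquad\sum\|u_F\|\leqslant\|y_p\|,
\]
where $u_F$ is a cycle of $C_\bullet(G_j)_{R_F}$.

Pass to $\mathcal E^{j+1}$ and take a transposition $t\in\operatorname{Sym}(F)\subset L_F$. Since $t$ commutes with $R_F$, the prism operator gives $u_F-tu_F=\partial b_F$ in $C_\bullet(G_{j+1})_{R_F}$, with $\|b_F\|\leqslant n\|u_F\|$. Since $t$ reverses the orientation of $F$,
\[
[F]\otimes(u_F-tu_F)=2\,[F]\otimes u_F.
\]
So we can remove $y_p$ by subtracting the total boundary of the small chain $\pm\frac12\sum[F]\otimes b_F$. The new cycle is small and lives in first degrees less than $p$.

After $n-1$ such steps the cycle has the form $[x]\otimes u$. Here $u$ is a small cycle of $C_\bullet(G_{n-1})_R$, and $R$ is the stabilizer of $x$ in $G_{n-1}$. Apply the prism operator to the identity and an $R$-equivariant map $G_{n-1}\to R$, and then apply $\varepsilon$. We obtain $z=z'+\partial b$ in $G$, where $z'$ and $b$ are small and $z'$ is a cycle of $R$.

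By the last step of the construction, $R$ lies in a binate subgroup $L\subset G$. As $L$ is boundedly acyclic, $d\beta|_L=d\beta'$ for a bounded $\beta'$. As $L$ is acyclic, the cocycle $\beta-\beta'$ vanishes on $z'$. Hence $|\beta(z)|\leqslant\|\beta'\|\,\|z'\|+\|d\beta\|\,\|b\|$, and $\beta'$ does not depend on $z$.\eproof

\section{The converse theorem}

\head{4.1. Theorem.}
\emph{Let $n\geqslant2$, and let $\mathcal G$ be a class of groups which contains the trivial group and satisfies $\sup_{H\in\mathcal G}\kappa_n(H)=\infty$. Then some connected aspherical simplicial complex has a $\mathcal G$-covering for which the bounded Leray theorem fails in degree $n$.}

\proof
Alternation of cochains is homotopic to the identity by a homotopy whose norm depends only on the degree \cite{F}. So there are groups $H_i\in\mathcal G$ and alternating $n$-cocycles $\varphi_i$ of norm at most $1$ such that $\varphi_i$ has no primitive of norm at most $i$. Take $G$ and $\Phi$ from Lemma 3.2.

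Let $K$ be the $\Delta$-complex whose $k$-simplices are the $G$-orbits in $(G\times\mathbf N)^{k+1}$. Its realization $X$ is a $K(G,1)$. The tuples in $H_i\times\{i\}$ give pairwise disjoint subcomplexes $K_i$ of type $K(H_i,1)$. The second barycentric subdivision $K''$ is a simplicial complex in which $\bigcup K_i$ is a full subcomplex.

We use open stars in the third subdivision $K'''$. Let $U_i$ be the union of the stars of the vertices lying in $K_i$. Let $\U$ consist of the sets $U_i$ and the stars of all other vertices. The $U_i$ are pairwise disjoint, and $U_i$ deformation retracts onto $K_i$.

A non-empty intersection of the other sets is the star of a simplex $\sigma=\{\tau_0\subset\dots\subset\tau_k\}$ of $K'''$, and is contractible. Its intersection with $U_i$ is the union of the stars of $\sigma\cup\{\rho\}$, where $\rho$ runs over the non-empty faces of the simplex $\tau_0\cap K_i$. All these stars meet the one with $\rho=\tau_0\cap K_i$. So this intersection is empty or path-connected, and it lies in a contractible set. Thus $\U$ is a $\mathcal G$-covering.

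Assigning to each vertex its element of $\U$ defines a simplicial map $\nu\colon K'''\to N$ which is constant on each $K_i$. By naturality under refinement, $l_\U=\nu^*$ \cite[Theorems 6.1 and 6.2]{I2}.

Regard $\Phi$ as a cocycle of $K$ through the projection $G\times\mathbf N\to G$. Its class comes from $\Hb^n(X)$. Suppose that it equals $l_\U[c]$ with $c$ bounded. Compose $\nu^*c$ with the subdivision operator, which has norm at most $((n+1)!)^3$. We get a bounded cocycle $\psi$ of $K$ which vanishes on every $K_i$, and $\Phi-\psi=d\beta$ for some cochain $\beta$ of $K$.

By the prism operator, an $(n-1)$-cycle $z$ of $K_i$ differs from its copy in $G\times\{0\}$ by the boundary of a chain of norm at most $n\|z\|$. Since $d\beta$ is bounded, Lemma 3.2 gives $|\beta(z)|\leqslant M\|z\|$ with $M$ independent of $i$ and $z$. On $K_i$ we have $d\beta=\varphi_i$. Therefore
\[
|\varphi_i(a)|=|\beta(\partial a)|\leqslant M\|\partial a\|
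\]
for every $n$-chain $a$ of $H_i$. By the Hahn--Banach theorem, $\varphi_i$ has a primitive of norm at most $M$. For $i\geqslant M$ this is a contradiction.\eproof

\head{4.2. Corollary.}
\emph{Let $\mathcal G$ contain the trivial group. The bounded Leray theorem holds for all $\mathcal G$-coverings in all degrees $\leqslant n$ if and only if $\sup_{H\in\mathcal G}\kappa_q(H)<\infty$ for $2\leqslant q\leqslant n$.}

\proof
Combine Corollary 2.2 and Theorem 4.1.\eproof

\section{Groups acting on dense trees}

\head{Trees.}
In this section a \emph{tree} is a non-empty set $D$ with a betweenness relation such that every finite subset lies in a \emph{finite subtree}. The latter means a finite subset on which the relation is that of the vertex set of a simplicial tree. Three points have a unique median, and $k$ points lie in a finite subtree with at most $2k$ points.

Two points of $D\smallsetminus\{x\}$ belong to the same \emph{direction} at $x$ if $x$ is not between them. For $x\ne y$, let $D(x,y)$ be the intersection of the direction of $y$ at $x$ with the direction of $x$ at $y$. The complement of a finite subtree $F$ is a disjoint union of \emph{pieces}. These are the sets $D(x,y)$ for the edges $xy$ of $F$, and the directions at points of $F$ that miss $F$.

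\head{Kaleidoscopic trees.}
Let a countable group $B$ act faithfully and transitively on a set $S$ with $|S|\geqslant3$. We consider countable trees with points of two types. A \emph{regular} point has two directions, and its \emph{frames} are their two labellings by $\pm$. A \emph{singular} point is equipped with a $B$-orbit of bijections from $S$ to its set of directions, and these are its frames. Automorphisms must preserve betweenness and take frames to frames.

Adapting \cite{DMW}, we call such a tree \emph{kaleidoscopic} if the following holds for all $y\ne z$. Strictly between $y$ and $z$ there is a regular point, and for any $s\ne s'$ in $S$ there is a singular point with a frame labelling the directions of $y,z$ by $s,s'$. To construct one, take an increasing union of finite trees with labelled half-edges. At each step subdivide an edge or attach a leaf in a missing direction, so that each of the countably many requirements is eventually met.

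\head{5.1. Lemma.}
\emph{There is a countable group $G$ acting on a kaleidoscopic tree $D$ with the following properties.}
\begin{itemize}
\item[(a)] \emph{Let $F,F'$ be finite subtrees with a frame chosen at each point. Every isomorphism $F\to F'$ preserving the types of points and the labels of half-edges is induced by an element of $G$ matching the chosen frames.}
\item[(b)] \emph{For every non-empty finite subtree $F$, the subgroup $G_{(F)}$ fixing all points of $F$ and all directions at them is binate.}
\item[(c)] \emph{There are a framed singular point $x_0$, an embedding of $B$ in its stabilizer, and a $B$-equivariant map $s\mapsto y_s$ such that $y_s$ is a regular point in the direction $s$ at $x_0$.}
\end{itemize}

\proof
The full automorphism group of any kaleidoscopic tree satisfies (a), by a back-and-forth argument. Indeed, a point can be added to a finite subtree by at most one subdivision of an edge and one attachment of a leaf. Choose frames at the new points. The kaleidoscopic property allows either move to be copied on the other side with the same types and labels.

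Fix a kaleidoscopic tree $D_0$, a framed singular point $x_0$, and a regular point $y$ in a direction $s_0$ at $x_0$. By (a) and transitivity of $B$, there are automorphisms $g_s$ fixing $x_0$ and taking the direction $s_0$ to $s$. Let $b\in B$ act on the direction $s$ as $g_{bs}g_s^{-1}$, and put $y_s=g_sy$. This proves (c) for $\Aut(D_0)$.

To obtain (b) we enlarge the tree. Fix $a\ne a'$ in $D_0$ and put $J=D_0(a,a')$. The points of $J$ between $a$ and $a'$ form its \emph{axis}. Given $D_k$, form $D_{k+1}$ by inserting a copy $J_d$ of $J$ between $x$ and $d$, for every point $x$ and every direction $d$ at $x$.

Precisely, take a finite subtree of $D_k$. Replace each edge $xy$, with directions $d$ at $x$ and $d'$ at $y$, by finite subtrees of $J_d\cup\{a,a'\}$ and $J_{d'}\cup\{a,a'\}$ containing $a,a'$. Identify the two copies of $a$ with $x$ and $y$. Identify the two copies of $a'$ with each other and suppress the resulting vertex of valence two. The finite trees so obtained are compatible and define betweenness on $D_{k+1}$. The directions at old points correspond to their old directions, and the frames at new points are copied from $D_0$.

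The tree $D_{k+1}$ is kaleidoscopic, since every non-trivial arc contains a non-trivial arc of some $J_d$. The group $\Aut(D_k)$ acts on $D_{k+1}$ by permuting the copies of $J$. An element fixing $d$ fixes $J_d$ pointwise. Put $D=\bigcup D_k$ and, for now, $G=\bigcup\Aut(D_k)$. Then (a) and (c) hold.

Let $H\subset G_{(F)}$ be finitely generated. Choose $k$ with $F\subset D_k$ and $H\subset\Aut(D_k)$, and work in $D_{k+1}$. The group $H$ fixes $J_d$ pointwise for every direction $d$ at a point of $F$. In each piece of the complement of $F$ choose regular points $u,v$ as follows.
\begin{itemize}
\item For the piece of an edge $xy$, take $u$ and $v$ on the axes of the copies of $J$ next to $x$ and $y$ respectively.
\item For a direction $d$ at $x$, take a singular point $m$ on the axis of $J_d$. Take $u$ between $x$ and $m$, and take $v$ in a direction at $m$ that misses the axis.
\end{itemize}
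In both cases $u$ is between $x$ and $v$, and all points of the piece moved by $H$ lie in $D_{k+1}(u,v)$. By (a), some automorphism of $D_{k+1}$ fixes $F$ with its frames and takes $u$ to $v$. Use it on this piece. Doing so on all pieces defines an automorphism $t\in G_{(F)}$.

In each piece the points $u,tu,t^2u,\dots$ are in this order as seen from $x$. Hence the sets $t^jD_{k+1}(u,v)$, $j\geqslant0$, are disjoint, and the groups $t^jHt^{-j}$ have disjoint supports. The product $\psi(h)=\prod_{j\geqslant0}t^jht^{-j}$ is then an automorphism in $G_{(F)}$, the map $\psi$ is a homomorphism, and $h=t\psi(h)^{-1}t^{-1}\psi(h)$. This proves (b).

Finally, (a) and (c) require only countably many elements of $G$. Starting from them, adjoin the elements $t$ and $\psi(h)$ for all $F$ and all finitely generated $H$ obtained so far, and repeat countably many times. This gives a countable subgroup satisfying (a)--(c).\eproof

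\head{Complexes of coefficients.}
For a complex $M^\bullet$ of Banach $G$-modules in non-negative degrees, let $\Hb^*(G;M^\bullet)$ be the total cohomology of the double complex of inhomogeneous cochains $l_\infty(G^p,M^q)$. The functor $l_\infty(G^p,\cdot)$ is exact by the open mapping theorem. So short exact sequences of complexes give long exact sequences, and quasi-isomorphisms induce isomorphisms.

We use two further facts. By Shapiro's lemma \cite{M1}, the bounded cohomology of $G$ with coefficients in a module $l_\infty$-induced from a subgroup is the bounded cohomology of that subgroup. By \cite{MR}, a surjection of groups with boundedly acyclic kernel induces an isomorphism in bounded cohomology with coefficients in any dual module of the quotient. Both facts extend to complexes by comparison of double complexes.

Let $W^\bullet$ be the following complex of $B$-modules in degrees $0,1,2$, whose maps are the augmentation and the coboundary:
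\[
\R\longrightarrow l_\infty(S)\longrightarrow l_\infty^{\rm alt}(S^2).
\]

\head{5.2. Theorem.}
\emph{If $G$ is as in Lemma 5.1, then $\Hb^n(G)\cong\Hb^n(B;W^\bullet)$ for every $n\geqslant1$.}

\proof
Call a finite subset of $D$ \emph{aligned} if it lies on an arc. The aligned subsets form a simplicial complex $\mathcal A$. Let $C^\bullet$ be its complex of bounded alternating cochains.

\emph{Step 1. $C^\bullet$ is a resolution of $\R$.} For simplicial trees this is due to Bucher and Monod \cite{BM}. We argue by control of supports, as in \cite{M2}. For a finite subtree $F$, the subcomplex $\mathcal A(F)$ is contractible, because moving a leaf to its neighbour is a retraction contiguous to the identity.

Construct a chain map from the full simplex on $D$ to $\mathcal A$ by induction on dimension. On aligned simplices it is the identity. Any other $k$-simplex has a median closure $F$ with at most $2k+2$ points, and we fill the image of its boundary in $\mathcal A(F)$. Only finitely many complexes $\mathcal A(F)$ occur for each $k$, so the map can be chosen bounded in each degree. Thus $C^\bullet$ is a retract of the bounded cochain complex of the full simplex, which is a resolution of $\R$. It follows that $\Hb^*(G;C^\bullet)=\Hb^*(G)$.

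Let $C_{\geqslant k}$ be the subcomplex of cochains vanishing on simplices with fewer than $k$ singular vertices, and put $C_k=C_{\geqslant k}/C_{\geqslant k+1}$. The differential of $C_k$ omits only regular vertices.

\emph{Step 2. $C_{\geqslant2}$ is exact.} For each aligned set of $k\geqslant2$ singular points, choose a regular point between two of them. Adding it to a simplex with these singular vertices preserves alignment. Coning with the chosen points therefore contracts $C_k$. The filtration is finite in each degree, so the claim follows.

\emph{Step 3. $\Hb^*(G;C_0)$ is $\R$, concentrated in degree $0$.} By (a), $G$ is transitive on aligned $(p+1)$-tuples of distinct regular points listed in their order along an arc. By (b), the stabilizer of the underlying set has a binate normal subgroup of finite index. So the modules $C_0^p$ have no higher bounded cohomology, and we need only consider invariant cochains.

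These form a line if reversing $p+1$ points is an even permutation, that is, if $p\equiv0,3\pmod4$. Otherwise they vanish. The differential from degree $4j+3$ to degree $4j+4$ is an alternating sum of $4j+5$ equal terms, so it is an isomorphism. Only the constants in degree $0$ survive.

The long exact sequences now give $\Hb^n(G)\cong\Hb^n(G;C_1)$ for $n\geqslant1$.

\emph{Step 4. The complex $C_1$.} The group $G$ is transitive on singular points. So $C_1$ is induced from a complex $M^\bullet$ of modules over the stabilizer $G_x$ of a singular point $x$. Here $M^p$ consists of the bounded alternating functions on $p$-tuples of regular points which, together with $x$, are aligned. Fix a frame at $x$. Sending a point to its direction gives a $G_x$-equivariant morphism $W^\bullet\to M^\bullet$, up to the sign of the differential. We claim that it is a quasi-isomorphism.

Filter $W^\bullet$ by degree, and filter $M^\bullet$ by the number $j\in\{0,1,2\}$ of directions met by a tuple. For $j=0$ the graded pieces agree. In each direction $d$ choose regular points $r_1,r_2,\dots$ such that, for every $y\in d$, almost all $r_i$ lie strictly between $x$ and $y$. Taking limits along a free ultrafilter, put $hf(\tau)=\lim f(r_i,\tau)$. This is a contraction of norm $1$ of the complex of non-empty tuples in $d$, augmented by the constants.

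Applying $h$ in all directions shows that the piece with $j=1$ has cohomology $l_\infty(S)$, in degree $1$. The piece with $j=2$ is a bounded product, over pairs of directions, of double complexes with one tuple in each direction. Applying $h$ in each variable shows that its cohomology is $l_\infty^{\rm alt}(S^2)$, in degree $2$. This proves the claim.

Hence $\Hb^n(G;C_1)\cong\Hb^n(G_x;W^\bullet)$. The homomorphism $G_x\to B$ is surjective by (a) and has binate kernel by (b). The theorem follows.\eproof

\head{5.3. Corollary.}
\emph{Let $A\subset B$ be the stabilizer of a point of $S$. Suppose that the restriction $\Hb^*(B)\to\Hb^*(A)$ is an isomorphism and that $\Hb^*(B;l_\infty^{\rm alt}(S^2))=0$ in all degrees. Then $G$ is boundedly acyclic.}

\proof
By Shapiro's lemma, $W^0\to W^1$ induces an isomorphism in bounded cohomology. The term $W^2$ contributes nothing. So $\Hb^*(B;W^\bullet)=0$.\eproof

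\head{Remark.}
Let $B=\mathbf Z/3$ act on three points. Theorem 5.2 gives a countable group with $\Hb^2(G)=\R$ and $\Hb^n(G)=0$ for all $n\geqslant3$.

\section{Boundedly acyclic groups with large moduli}

\head{Step functions.}
We look for $A\subset B$ as in Corollary 5.3 such that the restriction, although invertible, greatly decreases some norms. All intervals below are half-open with rational ends, and step functions are constant on the members of a finite partition into such intervals.

Let a countable group $P$ act faithfully on a set $E$. Assume that the point stabilizers are metabelian and that any two points are interchanged by some element. Let $B$ be the semidirect product of the group of step functions $[0,1)\to P$ and the group of rational interval exchanges of $[0,1)$. It is the directed union of the wreath products $P\wr\operatorname{Sym}(k)$ associated with the partitions into $k$ equal intervals. The constant functions form a copy of $P$ in $B$. For a finite union of intervals $U$, let $B_U$ be the subgroup of elements supported in $U$.

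For rational $t\in(0,1]$, rescaling gives an isomorphism $\iota_t\colon B\to B_{[0,t)}$, which we regard as an endomorphism of $B$. Let $\iota_0$ be the trivial endomorphism. Then $\iota_s\iota_t=\iota_{st}$. The next proof imitates the weight decomposition for Adams operations.

\head{6.1. Lemma.}
\emph{For $t>0$, the map $\iota_t^*$ is an automorphism of $\Hb^n(B)$ for every $n$.}

\proof
Let $r>n$. Let $\mu\colon B^r\to B$ rescale the $i$th factor to $[(i-1)/r,\,i/r)$. For $J\subset\{1,\dots,r\}$, let $\Delta_J\colon B\to B^r$ put $g$ in the coordinates from $J$ and $1$ in the others.

On each $P\wr\operatorname{Sym}(k)$, the homomorphisms $\mu\Delta_J$ and $\iota_{|J|/r}$ are conjugate by an interval exchange. Indeed, both are the diagonal action on $|J|$ families of $k$ intervals of length $1/rk$. So on this subgroup the two pullbacks of a bounded $n$-cocycle $\varphi$ differ by the coboundary of a cochain of norm at most $n\|\varphi\|$, by the prism operator. A pointwise cluster point of these cochains along the directed family of subgroups shows that
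\begin{equation}\label{local}
(\mu\Delta_J)^*=\iota_{|J|/r}^*\quad\text{on }\Hb^n(B).
\end{equation}

Let $e_i$ be the endomorphism of $B^r$ replacing the $i$th coordinate by $1$, and let $I$ be a set of $n+1$ indices. The Eilenberg--Zilber equivalence identifies the chain complex of $B^r$ with the $r$th tensor power of that of $B$. Its maps and homotopies are natural and are given by finite formulas, so they are bounded in each degree. On the tensor power, $\prod_{i\in I}(1-e_i)$ vanishes in degrees $\leqslant n$, because some factor indexed by $I$ has degree $0$. Therefore $\prod_{i\in I}(1-e_i^*)=0$ on $\Hb^n(B^r)$. For $J_0$ disjoint from $I$ this gives
\[
\sum\nolimits_{J\subset I}(-1)^{|J|}\,\Delta_{J_0\cup J}^*=0.
\]
By \eqref{local}, the $(n+1)$st differences of the sequence $\iota_{j/r}^*$, $0\leqslant j\leqslant r$, vanish. So this sequence is a polynomial in $j/r$ of degree at most $n$. Passing to common multiples shows that the polynomial does not depend on $r$. Thus $\iota_t^*=\sum_{k=0}^nt^k\pi_k$ for some linear operators $\pi_k$.

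The identities $\iota_s^*\iota_t^*=\iota_{st}^*$ and $\iota_1^*=1$ imply that $\pi_k^2=\pi_k$, that $\pi_k\pi_l=0$ for $k\ne l$, and that $\sum\pi_k=1$. Hence $\sum t^{-k}\pi_k$ is inverse to $\iota_t^*$.\eproof

\head{The local action.}
Fix an integer $m\geqslant2$ and a symbol $*$ fixed by $P$. Let $S$ be the set of step functions $f\colon[0,1)\to E\sqcup\{*\}$ such that $U_f=f^{-1}(*)$ has measure $1/m$. The group $B$ acts on $S$ faithfully and transitively.

\head{6.2. Lemma.}
\emph{This action satisfies the hypotheses of Corollary 5.3.}

\proof
The stabilizer of $f$ is $B_{U_f}\times Q$, where $Q$ is supported outside $U_f$. The step functions in $Q$ take their values in point stabilizers of $P$, so they form a metabelian group. The quotient of $Q$ by this subgroup is locally finite. Hence $Q$ is amenable. Taking $U_f=[0,1/m)$, we obtain the first hypothesis from Lemma 6.1.

Let $f\ne f'$ and $V=U_f\cap U_{f'}$. The stabilizer of the unordered pair is $R=B_V\times Q$, with $Q$ supported outside $V$. At every point outside $V$, one of $f,f'$ takes a value in $E$. So $Q$ is again amenable.

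Moreover, some element of $Q$ interchanges $f$ and $f'$. Outside $U_f\cup U_{f'}$, interchange their values pointwise. The sets $U_f\smallsetminus V$ and $U_{f'}\smallsetminus V$ have equal measure. Swap them by an interval exchange, and correct the values using transitivity of $P$.

The module $l_\infty^{\rm alt}(S^2)$ is the bounded product, over the orbits of pairs, of the modules induced from the sign characters of the groups $R$. Consider bounded homogeneous cochains of $R$ with sign coefficients. Averaging each variable over right translation by $Q$ is a chain map. It is homotopic to the identity by the averaged prism operator. It is also zero, since an averaged cochain is invariant under the normal subgroup $Q$, which contains an element acting by $-1$.

So these complexes have contractions whose norms depend only on the degree. The same is true of the homotopies in Shapiro's lemma, which are prism operators. Hence the bounded product is contractible.\eproof

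\head{6.3. Theorem.}
\emph{For every $n\geqslant3$ there are a constant $c_n>0$ and countable boundedly acyclic groups $G_m$, $m\geqslant2$, with $\kappa_n(G_m)\geqslant c_n(m-1)$.}

\proof
Write $q=n-1$ as $2a+3b$ with $a,b\geqslant0$. Let $Y$ be a product of $a$ closed oriented hyperbolic surfaces and $b$ closed oriented hyperbolic $3$-manifolds. For suitable countable fields $k\subset\R$ and $k'\subset\mathbf C$,
\[
\pi_1(Y)\subset P=\mathrm{PSL}_2(k)^a\times\mathrm{PSL}_2(k')^b.
\]
Let $E$ be the corresponding product of projective lines. Each factor of $P$ acts doubly transitively with metabelian stabilizers, so our assumptions on $P$ and $E$ hold.

The signed areas of ideal triangles and the signed volumes of ideal tetrahedra are bounded invariant cocycles on the factors of $E$. Let $\omega$ be the alternation of their cross product, scaled so that $\|\omega\|\leqslant1$. For $e\in E$, the cocycle $\omega_e(g_0,\dots,g_q)=\omega(g_0e,\dots,g_qe)$ represents on $\pi_1(Y)$ a non-zero multiple of the volume class. Fix a $q$-cycle $z$ of $P$ with $\omega_e(z)=1$. None of these choices depends on $m$.

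Let $G=G_m$ be the group that Lemma 5.1 associates with the action of $B$ on $S$. It is boundedly acyclic by Lemma 6.2 and Corollary 5.3.

Extend $\omega$ by zero to tuples containing $*$. Define a bounded $B$-invariant alternating cochain on $S$ by
\[
\theta(f_0,\dots,f_q)=m\int_0^1\omega\bigl(f_0(t),\dots,f_q(t)\bigr)\,dt.
\]
The coboundary of the extended $\omega$ vanishes on tuples without $*$. On the other tuples it has at most one non-zero term. Each $f_i$ equals $*$ on a set of measure $1/m$, so $\|d\theta\|\leqslant q+2$.

For a singular point $x$ and a regular point $y$ of $D$, let $y^x\in S$ be the label of the direction of $y$ in a chosen frame at $x$. For regular points $y_i$ put
\[
\Theta(y_0,\dots,y_q)=\sum\nolimits_x\theta(y_0^x,\dots,y_q^x).
\]
This does not depend on the frames and is $G$-invariant. A term can be non-zero only if all its directions are distinct. Since $q\geqslant2$, this forces $x$ to be the median of $y_0,y_1,y_2$. So there is at most one non-zero term, and the same holds for the corresponding formula for $d\Theta$. Hence $\Theta$ is bounded and $\|d\Theta\|\leqslant q+2$.

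Let $f\in S$ equal $e$ outside $U_f$. Evaluate $\Theta$ on the orbit of the point $y_f$ from Lemma 5.1(c), obtaining a cochain $\Theta_f$ of $G$. For $g_i\in P\subset B$ we have
\[
\Theta_f(g_0,\dots,g_q)=\theta(g_0f,\dots,g_qf)=(m-1)\,\omega_e(g_0,\dots,g_q).
\]
Indeed, if the $g_if$ are distinct, only the term at $x_0$ contributes. Otherwise all three expressions vanish.

Choose $\beta$ with $d\beta=d\Theta_f$ and $\|\beta\|\leqslant(q+2)\,\kappa_n(G)$. The bounded cocycle $\Theta_f-\beta$ is a coboundary, because $\Hb^q(G)=0$. Therefore
\[
m-1=\Theta_f(z)=\beta(z)\leqslant(n+1)\,\kappa_n(G)\,\|z\|.
\]
Take $c_n=1/((n+1)\|z\|)$.\eproof

\head{6.4. Corollary.}
\emph{The bounded Leray theorem holds in degree $n$ for all open coverings with boundedly acyclic groups $\Gamma_\sigma$ if and only if $n\leqslant2$.}

\proof
For $n\leqslant2$ use \eqref{two} and Corollary 2.2. For $n\geqslant3$ use Theorems 6.3 and 4.1.\eproof

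\head{6.5. Corollary.}
\emph{There is a countable group $G$ which is an increasing union of boundedly acyclic groups and has $\Hb^n(G)\ne0$ for every $n\geqslant3$.}

\proof
Let $G$ be the direct sum of the groups of Theorem 6.3 over all $n$ and $m$. Finite partial sums are boundedly acyclic by the theorem of \cite{MR} quoted in Section 5. Every summand is a retract of $G$, so its moduli are at most those of $G$. Hence $\kappa_n(G)=\infty$ for all $n\geqslant3$.\eproof

\end{document}
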